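\documentclass{scrartcl}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Counting P-Matroids\\and their Cube Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P-matroids are Todd's oriented matroid model for linear complementarity problems with a P-matrix. We prove that they induce doubly exponentially many orientations of the $n$-cube, as do oriented matroid programs. We also answer two questions of Klaus and Miyata. The number of P-matroids agrees with that of all uniform oriented matroids of rank $n$ on $2n$ elements up to a constant factor in the exponent. But for each $n\geq6$ some realisable uniform oriented matroid of this rank and size cannot be reoriented to a P-matroid.
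\end{abstract}

\section{Introduction}

A real $n\times n$ matrix $M$ is a \emph{P-matrix} if all its principal minors are positive. These are the matrices for which the linear complementarity problem (LCP)
\[w-Mz=q,\qquad w,z\geq0,\qquad w^Tz=0\]
has a unique solution for every $q\in\R^n$. The $2^n$ complementary bases of the problem form the vertices of a cube. Stickney and Watson \cite{SW} observed that a generic $q$ orients the edges of this cube so that every face has a unique sink, and that the global sink is the solution. A linear program whose feasible region is a combinatorial cube gives such a \emph{unique sink orientation}, too.

Both orientations depend only on signs of determinants and are therefore defined for oriented matroids. This leads to oriented matroid programs \cite[Chapter 10]{BLSWZ} and to the \emph{P-matroids} of Todd \cite{Todd}. Our subject is how much larger these abstract classes are than their linear models.

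\bigskip
The two ends of the hierarchy are well understood. By Foniok, G\"artner, Klaus and Sprecher \cite{FGKS}, there are $2^{\Theta(n^3)}$ orientations of the $n$-cube that come from P-matrices. By Matou\v sek \cite{Matousek}, there are $2^{\Theta(2^n\log n)}$ unique sink orientations in all. Develin \cite{Develin} showed that the Holt--Klee condition, which linear programs satisfy, still leaves doubly exponentially many. Recently Balig\'acs, Disser and Mosis \cite{BDM} proved that the sink of a general unique sink orientation cannot be found with polynomially many queries, which adds interest to the classes in between.

The orientations induced by P-matroids form such a class; see Klaus \cite{Klaus} and Borzechowski and Weber \cite{BW}. We know of no earlier lower bound on their number beyond the $2^{\Omega(n^3)}$ realisable ones. Our main result places them near the abstract end of the hierarchy.

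\begin{theorem}[{\textit{cf.}\ Theorem \ref{thm:orientations} and Corollary \ref{cor:nonreal}}]
For $n\geq3$ at least $2^{2^{n-2}}$ acyclic orientations of the $n$-cube are induced both by a P-matroid and by an oriented matroid program. In particular, almost no orientation induced by a P-matroid comes from a P-matrix.
\end{theorem}

In view of Matou\v sek's bound, the exponent is optimal up to a factor $O(\log n)$.

\medskip
Klaus and Miyata \cite{KM} enumerated the orientations of the $4$-cube that come from P-matrices. Along the way they found that \emph{every} uniform oriented matroid of rank $4$ on $8$ elements can be reoriented to a P-matroid. In \cite[Section 4.1]{KM} they ask whether this remains true for rank $n$ and $2n$ elements, and whether the number of P-matroids has the same order of magnitude as the number of all these oriented matroids. We answer the first question in the negative. The second has a positive answer on the logarithmic scale on which oriented matroids are usually counted.

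\begin{theorem}[{\textit{cf.}\ Theorems \ref{thm:counterexample} and \ref{thm:count}}]
Consider uniform oriented matroids of rank $n$ on $2n$ elements.
\begin{enumerate}
\item For every $n\geq6$ there is a realisable one which no relabelling and reorientation turns into a P-matroid.
\item Their number and the number of P-matroids among them are both $2^{\Theta(4^n/n^{3/2})}$.
\end{enumerate}
\end{theorem}

We do not know whether there is an example as in the first part for $n=5$.

\bigskip
Section \ref{sec:pmatroids} collects the definitions. Section \ref{sec:reorient} deals with reorientations. There we show that oriented matroids coming from triangulations of products of simplices can always be turned into P-matroids, and then construct the counterexamples. Section \ref{sec:sparse} provides vector configurations with many signs that can be chosen independently. The counting theorems are proved in Section \ref{sec:count}.

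\section{P-Matroids}\label{sec:pmatroids}

Our reference for oriented matroids is \cite{BLSWZ}. All oriented matroids in this paper are uniform. One of rank $r$ is given by its \emph{chirotope} $\chi$, an alternating map from the $r$-tuples of distinct elements to $\{+1,-1\}$, which is unique up to a global sign. By \cite[Theorem 3.6.2]{BLSWZ}, such an alternating map is a chirotope if and only if the three signs
\begin{equation}\label{eq:gp}
\chi(R,a,b)\chi(R,c,d),\qquad-\chi(R,a,c)\chi(R,b,d),\qquad\chi(R,a,d)\chi(R,b,c)
\end{equation}
are never all equal. Here $R$ is an $(r-2)$-tuple of distinct elements and $a,b,c,d$ are four further elements.

Let $E_n=\{s_1,\ldots,s_n,t_1,\ldots,t_n\}$. For $x\subseteq[n]$ the \emph{complementary basis} $B_x$ is the $n$-tuple whose $i$-th entry is $t_i$ if $i\in x$ and $s_i$ otherwise. We write $\sd$ for the symmetric difference, $\one$ for the all-ones vector, $J$ for the all-ones matrix and $M_j$ for the $j$-th column of a matrix $M$.

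Among the equivalent descriptions of P-matroids (see \cite{Todd,KM}) we use the one in terms of bases.

\begin{definition}
An oriented matroid of rank $n$ on $E_n$ is a \emph{P-matroid} if
\[\chi(B_x)=(-1)^{|x|}\chi(B_\emptyset)\qquad\text{for all }x\subseteq[n].\]
\end{definition}

\begin{example}\label{ex:matrix}
Let $s_i=e_i$ and $t_i=-M_i$. Then $\det B_x$ is $(-1)^{|x|}$ times the principal minor of $M$ indexed by $x$. So if the columns of $(I\mid -M)$ are in general position, they realise a P-matroid exactly when $M$ is a P-matrix.
\end{example}

\begin{definition}\label{def:orientation}
Let $\chi$ be the chirotope of an extension of a P-matroid by one element $q$. Regard the subsets of $[n]$ as the vertices of the $n$-cube. For $i\notin x$ let $F$ be the tuple of the $n-1$ common entries of $B_x$ and $B_{x\cup\{i\}}$. Direct the edge between these two vertices towards $x$ if $\chi(F,q)=\chi(F,s_i)$, and towards $x\cup\{i\}$ otherwise. The result is a \emph{P-matroid orientation}. It is a \emph{P-LCP orientation} if it arises from the columns of a real matrix $(I\mid-M\mid q)$.
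\end{definition}

Now let $(\mc M,g,f)$ be an oriented matroid program of rank $n+1$ on $E_n\cup\{f,g\}$, where $g$ is the element at infinity and $f$ is to be minimised. Assume that its feasible region is a bounded cube in which the facets $s_i$ and $t_i$ are opposite, so that the vertex $x$ lies on the facets in $B_x$. Consider an edge lying on the facets in $F$, with $F$ as above. Let $Y$ be the cocircuit that vanishes on $F$ and $g$ and has $Y_{s_i}=+$. The program directs the edge towards the facet $s_i$ if and only if $Y_f=+$, that is,
\[\chi(F,f,g)=\chi(F,s_i,g).\]
This is the rule of Definition \ref{def:orientation} for the contraction $\mc M/g$ with $q=f$.

\section{Reorientations}\label{sec:reorient}

We first restate the P-matroid property in a form that is invariant under reorientation.

\begin{definition}
Let $\chi$ be a chirotope of rank $n$ on $2n$ elements. A partition of the ground set into $n$ pairs is a \emph{P-pairing} if
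\begin{equation}\label{eq:square}
\chi(R,a,b)\,\chi(R,a',b)\,\chi(R,a,b')\,\chi(R,a',b')=+1
\end{equation}
whenever $\{a,a'\}$ and $\{b,b'\}$ are two of the pairs and $R$ contains one element of each of the other pairs.
\end{definition}

The product in \eqref{eq:square} does not change if the same permutation is applied to the positions of all four tuples.

\begin{lemma}\label{lem:pairing}
An oriented matroid of rank $n$ on $2n$ elements can be relabelled and reoriented to a P-matroid if and only if it has a P-pairing.
\end{lemma}
\begin{proof}
The pairs $\{s_i,t_i\}$ of a P-matroid satisfy \eqref{eq:square}. Every element occurs an even number of times in \eqref{eq:square}, so the condition survives reorientation.

Conversely, label the pairs of a P-pairing by $\{s_i,t_i\}$. By \eqref{eq:square} the sign $\chi(B_x)\chi(B_{x\sd\{i\}})$ does not depend on $x$. Reorient those $t_i$ for which it is positive.
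\end{proof}

\subsection{Triangulations of Products of Simplices}

We identify the vertices of $\Delta^{n-1}\times\Delta^{2n-1}$ with the edges of the complete bipartite graph on $n$ \emph{rows} and $2n$ \emph{elements}. The faces of a triangulation $\mc T$ are then forests. For each set of $n$ elements exactly one face of $\mc T$ is a perfect matching between this set and the rows.

Let $A$ be an $n\times2n$ matrix with entries $\pm1$. Celaya, Loho and Yuen \cite{CLY} prove that the alternating map with
\[\chi(b_1,\ldots,b_n)=\prod_{i=1}^nA_{i,b_i}\qquad\text{whenever }\{(i,b_i)\mid i\in[n]\}\text{ is a matching in }\mc T\]
is a chirotope. For this class the first question of Klaus and Miyata has a positive answer.

\begin{proposition}
Every oriented matroid obtained in this way from a triangulation of $\Delta^{n-1}\times\Delta^{2n-1}$ has a P-pairing.
\end{proposition}
\begin{proof}
Let $G$ be the face of $\mc T$ that contains the barycentre of the product in its relative interior. Multiplying the barycentric coordinates by $2n$ gives positive weights on the edges of $G$ that sum to $2$ at every row and to $1$ at every element. Since $G$ is a forest, removing leaves one at a time shows that the weights are integers. Hence every element has one neighbour in $G$ and every row has two.

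The neighbourhoods of the rows thus partition the elements into pairs. Choosing one element from each pair gives a matching contained in $G$, which is again a face of $\mc T$. So every entry of $A$ occurs an even number of times in the product \eqref{eq:square}.
\end{proof}

\subsection{Oriented Matroids without a P-Pairing}

The aim of this subsection is the following theorem.

\begin{theorem}\label{thm:counterexample}
For every $n\geq6$ there are $2n$ vectors in general position in $\R^n$ whose oriented matroid has no P-pairing.
\end{theorem}

We take the unit vectors together with the columns of a symmetric perturbation of the reflection $I-\frac2nJ$. Put $u=\frac2n\one$ and
\[s_i=e_i,\qquad t_i=e_i-u+\varepsilon H_i,\]
where $H$ is a symmetric matrix and $\varepsilon>0$ is small. Let $\varphi(x)=\sgn\det B_x$. For distinct $i,j,k,l\in[n]$ let
\[\mu(i,j;k,l)=H_{ij}+H_{kl}-H_{il}-H_{kj}.\]
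The symmetry of $H$ gives
\begin{equation}\label{eq:sym}
\mu(i,j;k,l)=\mu(j,i;l,k).
\end{equation}

\begin{lemma}\label{lem:H}
For $n\geq6$ one can choose $H$ such that no $\mu(i,j;k,l)$ vanishes and such that, for all small $\varepsilon>0$, the function $\varphi$ is nowhere zero and has the following properties:
\begin{enumerate}
\item $\varphi(x)=+1$ if $|x|<n/2$, and $\varphi(x)=-1$ if $|x|>n/2$.
\item There is no $x$ with $|x|\leq3$, $\varphi(x)=-1$ and $\varphi([n]\setminus x)=+1$.
\item For every partition of $[n]$ into pairs, $\varphi$ takes both values on the sets that contain exactly one element of each pair.
\end{enumerate}
\end{lemma}
\begin{proof}
The determinant of $B_x$ is the principal minor of $I-\frac2nJ+\varepsilon H$ indexed by $x$. It equals $1-2|x|/n+O(\varepsilon)$, which gives the first property. For $n\geq7$ this implies the second one, and for odd $n$ the third one is void.

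Let $n$ be even and $|x|=n/2$. For $\varepsilon=0$ the submatrix indexed by $x$ is the orthogonal projection onto $\one^\perp$. Hence
\[\det B_x=\tfrac2n\,\varepsilon\,h(x)+O(\varepsilon^2),\qquad\text{where }h(x)=\sum_{i,j\in x}H_{ij}.\]
For $n\geq8$ take $H=e_1e_1^T-\frac2{n^2}J$. Then $h(x)=\frac12$ if $1\in x$ and $h(x)=-\frac12$ otherwise. So complementary sets have opposite signs, and the third property follows.

For $n=6$ and $i,j\in[5]$ let $H_{ij}=1$ if $i-j\equiv\pm1\pmod5$ and $H_{ij}=-1$ if $i-j\equiv\pm2\pmod5$. Let all other entries be zero. Since $H\one=0$, complementary sets have the same value of $h$. Moreover $h(\{i,j,6\})=2H_{ij}\neq0$. This gives the second property. Now take a partition of $[6]$ into pairs, and let $\{a,a'\}$ and $\{b,b'\}$ be the pairs not containing $6$. The edges $ab,ba',a'b',b'a$ form a $4$-cycle. The positive entries of $H$ form a $5$-cycle, and so do the negative ones. Hence both signs occur on the $4$-cycle, which gives the third property.

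In all cases a small generic symmetric perturbation of $H$ keeps these properties and makes every $\mu(i,j;k,l)$ non-zero.
\end{proof}

We fix such a matrix $H$. For a given $x\subseteq[n]$ write $B_x=(c_1,\ldots,c_n)$ and let $c_j'$ be the element of $\{s_j,t_j\}$ other than $c_j$. Put $\sigma_j=+1$ if $j\in x$ and $\sigma_j=-1$ otherwise. Then
\begin{equation}\label{eq:other}
c_j'=c_j+\sigma_j(u-\varepsilon H_j).
\end{equation}
We denote by $D_x(i\to j)$ the sign of the determinant obtained from $B_x$ by replacing $c_i$ with $c_j'$. Similarly, $D_x(i\to j,\,k\to l)$ is the sign after two such replacements. Note that $D_x(k\to k)=\varphi(x\sd\{k\})$.

\begin{lemma}\label{lem:signs}
If $\varepsilon>0$ is small enough, then for all $x$ and all distinct $i,j,k,l$ we have
\begin{align*}
D_x(i\to j)=D_x(i\to j,\,k\to k)&=\sigma_j,\\
D_x(i\to j,\,j\to k)&=-\sigma_k,\\
D_x(i\to j,\,j\to i)&=-\varphi(x\sd\{i,j\}),\\
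D_x(i\to j,\,k\to l)&=-\sigma_j\sigma_l\sgn\mu(i,j;k,l).
\end{align*}
\end{lemma}
\begin{proof}
For $D_x(i\to j)$ subtract the $j$-th column from the $i$-th. By \eqref{eq:other} this leaves $\sigma_j(u-\varepsilon H_j)$. For $\varepsilon=0$ every other column $c_h$ agrees with $e_h$ up to a multiple of $u$. So the determinant is $\frac2n\sigma_j+O(\varepsilon)$. Applying this to $x\sd\{k\}$ gives $D_x(i\to j,\,k\to k)=\sigma_j$.

Exchanging the $i$-th and the $j$-th column shows that $D_x(i\to j,\,j\to k)=-D_{x\sd\{j\}}(i\to k)$. This gives the second formula, and the same exchange gives the third.

In the last case the $i$-th and the $k$-th column reduce to $\sigma_j(u-\varepsilon H_j)$ and $\sigma_l(u-\varepsilon H_l)$. Take out the factor $\sigma_j\sigma_l$ and subtract the $i$-th column from the $k$-th, which becomes $\varepsilon(H_j-H_l)$. Treating the other columns as before, we find that the determinant is
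\[\sigma_j\sigma_l\,\varepsilon\det\begin{pmatrix}2/n&H_{ij}-H_{il}\\2/n&H_{kj}-H_{kl}\end{pmatrix}+O(\varepsilon^2)=-\tfrac2n\,\sigma_j\sigma_l\,\varepsilon\,\mu(i,j;k,l)+O(\varepsilon^2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counterexample}]
Fix $\varepsilon$ as in Lemmas \ref{lem:H} and \ref{lem:signs}. All determinants in these lemmas are non-zero, so we can move the vectors into general position without changing their signs. Suppose that the resulting oriented matroid has a P-pairing $\mc P$.

We compare $\mc P$ with the pairs $\{s_i,t_i\}$. Call $x\subseteq[n]$ \emph{aligned} if $B_x$ contains exactly one element of each pair of $\mc P$. Aligned sets exist, because the union of two perfect matchings is bipartite. An aligned set $x$ defines a permutation $\pi$ of $[n]$ by the rule that $c_i$ is paired with $c'_{\pi(i)}$. If $C$ is a cycle of $\pi$, possibly a fixed point, then $x\sd C$ is aligned as well. Its permutation arises from $\pi$ by inverting $C$. We call this step \emph{reversing} $C$.

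If $\pi$ were the identity, then by \eqref{eq:square} the sign $\varphi(x)\varphi(x\sd\{i\})$ would not depend on $x$. Since $\varphi(\emptyset)=\varphi(\{i\})=+1$ for all $i$, the function $\varphi$ would be constant, which it is not. So $\pi$ is not the identity.

For every aligned $x$ and all $i\neq k$, condition \eqref{eq:square} reads
\[\varphi(x)\,D_x(i\to\pi(i))\,D_x(k\to\pi(k))\,D_x(i\to\pi(i),\,k\to\pi(k))=+1.\]
Inserting the values from Lemma \ref{lem:signs} gives four rules. For the first one we use any $i$ with $\pi(i)\neq i$.
\begin{itemize}
\item[(a)] If $\pi(k)=k$, then $\varphi(x\sd\{k\})=\varphi(x)$.
\item[(b)] If $j$ lies on a cycle of length at least $3$, then $\sigma_j=-\varphi(x)$.
\item[(c)] If $\{i,j\}$ is a cycle of length $2$, then $\varphi(x\sd\{i,j\})=-\sigma_i\sigma_j\varphi(x)$.
\item[(d)] If $i,\pi(i),k,\pi(k)$ are distinct, then $\sgn\mu(i,\pi(i);k,\pi(k))=-\varphi(x)$.
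\end{itemize}

Call a cycle \emph{active} if it has length at least $3$, or if it is a $2$-cycle $\{i,j\}$ with $\sigma_i=\sigma_j$. This property is not affected by reversals. By (a), (b) and (c), reversing a cycle changes $\varphi(x)$ if and only if the cycle is active. Moreover,
\begin{equation}\label{eq:active}
\sigma_j=-\varphi(x)\qquad\text{for every aligned $x$ and every $j$ on an active cycle.}
\end{equation}
For cycles of length at least $3$ this is (b). For an active $2$-cycle $C$ the sets $x$ and $x\sd C$ are nested and have different signs. By the first part of Lemma \ref{lem:H} the larger one has sign $-1$, which is \eqref{eq:active}.

\medskip
Assume first that there is an active cycle $C$. It is the only one, since reversing a second one would contradict \eqref{eq:active} on $C$. By (d) and \eqref{eq:sym}, reversals that invert two disjoint arcs $i\to\pi(i)$ and $k\to\pi(k)$, neither of them a loop, cannot change $\varphi(x)$. This has two consequences. First, $|C|\leq3$, since a longer cycle contains two disjoint arcs. Second, there is no inactive $2$-cycle, since reversing it together with $C$ would change $\varphi(x)$. So all other cycles are fixed points.

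By \eqref{eq:active} the set $x$ either contains $C$ or is disjoint from it. Suitable reversals now show that both $C$ and $[n]\setminus C$ are aligned. Then \eqref{eq:active} gives $\varphi(C)=-1$ and $\varphi([n]\setminus C)=+1$, contradicting the second part of Lemma \ref{lem:H}.

\medskip
Hence no cycle is active. Then $\pi$ consists of fixed points and of $2$-cycles that meet $x$ in exactly one element, and no reversal changes $\varphi(x)$. If $\pi$ has fixed points, then reversals can move all of them into $x$ or all of them out of $x$. This gives $|x|>n/2$ or $|x|<n/2$, respectively, and contradicts the first part of Lemma \ref{lem:H}. Otherwise the cycles partition $[n]$ into pairs, and reversals produce every set with one element from each pair. This contradicts the third part.
\end{proof}

\section{Sparse Configurations}\label{sec:sparse}

Call two $r$-sets \emph{adjacent} if they share $r-1$ elements. The next lemma is the familiar principle that isolated degeneracies can be perturbed independently, \textit{cf.}\ \cite[Sections 7.3 and 7.4]{BLSWZ}.

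\begin{lemma}\label{lem:free}
Let $p$ be a real alternating function on the $r$-tuples of a finite set such that always
\[p(R,a,b)p(R,c,d)-p(R,a,c)p(R,b,d)+p(R,a,d)p(R,b,c)=0.\]
Let $\mc Z$ be the family of $r$-sets on which $p$ vanishes, and assume that no two of them are adjacent. Then each of the $2^{|\mc Z|}$ alternating maps with values $\pm1$ that agree with $\sgn p$ outside $\mc Z$ is a chirotope.
\end{lemma}
\begin{proof}
Sets that occur in different terms of a relation are adjacent. So at most one of the three terms vanishes. The non-zero terms sum to zero, hence two of them have opposite signs. These two signs also appear in \eqref{eq:gp}.
\end{proof}

We call a configuration of at least $r+1$ vectors in $\R^r$ \emph{sparse} if no two of its linearly dependent $r$-sets are adjacent. Lemma \ref{lem:free} applies to the determinant function of such a configuration. In the next lemma, numbers are \emph{generic} if they are algebraically independent over the field generated by the coordinates of the configuration.

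\begin{lemma}\label{lem:operations}
Let $V$ be a sparse configuration in $\R^r$ that contains $e_1,\ldots,e_r$, and let $\mc Z$ be its family of dependent $r$-sets.
\begin{enumerate}
\item Add a vector whose last coordinate is $\pm1$ and whose other coordinates are generic. Then the family of dependent $r$-sets is still $\mc Z$.
\item Lift $V$ to $\R^{r+1}$, giving height $0$ to $e_1,\ldots,e_r$ and generic heights to the other vectors, and add $e_{r+1}$. Then the dependent $(r+1)$-sets are exactly the sets $Z\cup\{e_{r+1}\}$ with $Z\in\mc Z$.
\end{enumerate}
In particular, both new configurations are sparse.
\end{lemma}
\begin{proof}$ $
\begin{enumerate}
\item Every $(r-1)$-subset of $V$ lies in two adjacent $r$-sets. It is therefore independent and spans a hyperplane. This hyperplane misses the new vector.
\item The claim is clear for sets containing $e_{r+1}$. For any other $(r+1)$-set, expand the determinant along the row of heights. It suffices to find a generic height with a non-zero cofactor. If the set contains only one vector with a generic height, then the cofactor is $\pm\det I$. If it contains two, then their cofactors belong to adjacent $r$-sets, so they do not both vanish.\qedhere
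\end{enumerate}
\end{proof}

To obtain many orientations we need a sparse configuration whose dependent sets are complementary. Skew-symmetric matrices provide one.

\begin{lemma}\label{lem:skew}
Let $m\geq2$ and let $K$ be a skew-symmetric $m\times m$ matrix whose entries above the diagonal are algebraically independent over $\Q$. Put $s_i=e_i$ and $t_i=-K_i$. Then the dependent $m$-sets are exactly the $B_x$ with $|x|$ odd. In particular, the configuration is sparse.
\end{lemma}
\begin{proof}
Up to sign, the determinants of the $m$-sets are the minors of $K$, and the sets $B_x$ correspond to the principal minors. Principal minors of odd order vanish. Those of even order are squares of Pfaffians, and hence non-zero polynomials in the entries.

Consider a minor with row set $X$ and column set $Y\neq X$. Write
\[X\cap Y=\{h_1,\ldots,h_k\},\qquad X\setminus Y=\{i_0,\ldots,i_l\},\qquad Y\setminus X=\{j_0,\ldots,j_l\}.\]
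Specialise $K$ to be $1$ on the arcs of the path $i_0\to h_1\to\dots\to h_k\to j_0$ and on the arcs $i_1\to j_1,\ldots,i_l\to j_l$, to be $-1$ on the reversed arcs, and to be $0$ elsewhere. Order the rows as $i_0,h_1,\ldots,h_k,i_1,\ldots,i_l$ and the columns as $h_1,\ldots,h_k,j_0,\ldots,j_l$. The submatrix is then triangular with ones on the diagonal. So the minor is a non-zero polynomial.

Finally, two distinct sets of odd size differ in at least two elements, so their complementary bases are not adjacent.
\end{proof}

\section{The Counting Theorems}\label{sec:count}

\subsection{The Number of P-Matroids}

Let $U(n)$ be the number of uniform oriented matroids of rank $n$ on $E_n$, and let $P(n)$ be the number of P-matroids among them.

The lower bound below uses sets with a prescribed sum modulo $2n$, as in the codes of Graham and Sloane \cite{GS}. Their trigonometric realisation is in the spirit of F\"uredi and Pal\'asti \cite{FP}. The upper bound is the entropy argument that Bansal, Pendavingh and van der Pol \cite{BPP} gave for matroids.

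\begin{theorem}\label{thm:count}
There is a constant $C$ such that for all $n\geq3$
\[\frac1{2n}\binom{2n}n-2^n\;\leq\;\log_2P(n)\;\leq\;\log_2U(n)\;\leq\;\frac Cn\binom{2n}n.\]
\end{theorem}
\begin{proof}
Put $\theta_j=\frac{\pi j}{2n}$ for $j\in[2n]$ and $\alpha=\frac{\pi(n^2-1)}{2n}$. Consider the alternating function
\[p(j_1,\ldots,j_n)=\sin(\theta_{j_1}+\dots+\theta_{j_n}-\alpha)\prod_{h<k}\sin(\theta_{j_k}-\theta_{j_h}).\]
Fix an $(n-2)$-tuple $R$ and put
\[2\gamma=\sum_{j\in R}\theta_j-\alpha,\qquad\omega_a=\prod_{j\in R}\sin(\theta_a-\theta_j),\qquad\xi_a=\sin^2(\theta_a+\gamma).\]
We have $\sin(\theta_b-\theta_a)\sin(\theta_a+\theta_b+2\gamma)=\xi_b-\xi_a$. So $p(R,a,b)$ equals $\omega_a\omega_b(\xi_b-\xi_a)$ times a factor that depends only on $R$. Hence $p$ satisfies the relations in Lemma \ref{lem:free}.

The family $\mc Z$ consists of the $n$-sets whose sum is congruent to $n^2-1$ modulo $2n$. No two of them are adjacent. If $\zeta$ is a $2n$-th root of unity of order $k\geq2$, then
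\[\prod_{j=1}^{2n}(1+\zeta^jz)=\bigl(1-(-z)^k\bigr)^{2n/k},\]
and the coefficient of $z^n$ has absolute value at most $2^n$. Fourier inversion modulo $2n$ therefore gives $|\mc Z|\geq\frac1{2n}\binom{2n}n-2^n$.

Now label $s_i=2i-1$ and $t_i=2i$. Then $B_x$ is an increasing tuple with sum $n^2+|x|$. As $0<|x|+1<2n$, we get $p(B_x)>0$. So each of the $2^{|\mc Z|}$ chirotopes from Lemma \ref{lem:free} becomes a P-matroid when $t_1,\ldots,t_n$ are reoriented. They agree on $B_\emptyset$ and hence define distinct oriented matroids. This proves the lower bound.

\medskip
For the upper bound recall that there are at most $2^{ck^2}$ uniform chirotopes of rank $3$ on $k$ elements, where $c$ is a constant \cite[Section 7.4]{BLSWZ}. We use Shearer's inequality \cite{CGFS}: if every coordinate of a random vector belongs to at least $\ell$ sets of a family, then $\ell$ times its entropy is at most the sum of the entropies of its restrictions to these sets.

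Choose a chirotope of rank $n$ on $E_n$ uniformly at random, and regard it as a vector indexed by the $n$-sets. Its restriction to the $n$-sets containing a given $(n-3)$-set is determined by a contraction, which has rank $3$ and $n+3$ elements. Every $n$-set occurs in $\binom n3$ of these restrictions. Thus
\[\log_2U(n)\leq\frac{\binom{2n}{n-3}}{\binom n3}\,c\,(n+3)^2=\binom{2n}n\frac{c\,(n+3)^2}{\binom{n+3}3}\leq\frac Cn\binom{2n}n.\qedhere\]
\end{proof}

\subsection{The Number of Orientations}

An orientation records only $n2^{n-1}$ signs, so Theorem \ref{thm:count} does not bound the number of orientations from below. We need a cube and an objective function for which exponentially many \emph{edges} are horizontal, and for which there are no further degeneracies. We find them near a Klee--Minty cube \cite{KleeMinty}, using the fact that its matrix is essentially a skew-symmetric matrix plus a matrix of rank one.

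\begin{theorem}\label{thm:orientations}
Let $n\geq3$. There are at least $2^{2^{n-2}}$ acyclic orientations of the $n$-cube each of which is a P-matroid orientation and is induced by a uniform oriented matroid program.
\end{theorem}
\begin{proof}
Put $m=n-1$. Given a skew-symmetric $m\times m$ matrix $K$, vectors $u,v,z\in\R^m$ and $b\in\R^n$, let
\[M=\begin{pmatrix}K+uv^T&z\\v^T&1\end{pmatrix},\qquad q=\begin{pmatrix}u\\1\end{pmatrix},\qquad Q=\{y\in\R^n\mid y\geq0,\ M^Ty\leq b\}.\]

We start with the values $K_{ij}=1$ for $i>j$, $u=v=\one$, $z=0$ and $b_j=5^{n-j}$. Then $M$ is lower triangular with ones on the diagonal, so it is a P-matrix. The polytope $Q$ is given by
\[0\leq y_n\leq1\qquad\text{and}\qquad0\leq y_j\leq5^{n-j}-y_n-2\sum_{j<i<n}y_i\quad\text{for }j<n.\]
By downward induction on $j$ all upper bounds are positive on $Q$. Hence $Q$ is a combinatorial cube.

Let $j<n$, and move along the edge in direction $j$ at the vertex $x$ so that $y_j$ grows at unit speed. The coordinates $y_i$ with $i>j$ stay constant. For $i<j$ the speed of $y_i+\dots+y_n$ equals that of $y_{i+1}+\dots+y_n$ if $i\notin x$, and is its negative if $i\in x$. So $q^Ty$ changes with speed $(-1)^{|x\cap[j-1]|}$. In particular:
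\begin{itemize}
\item[$(*)$] No edge in a direction $j<n$ is horizontal for $q$, and $q$ induces the same orientation on the two opposite facets of $Q$ with index $n$.
\end{itemize}

Now perturb the entries of $K$ above the diagonal and those of $u,v,z,b$, and choose $\beta\in\R$, such that all these numbers are algebraically independent over $\Q$. We keep $K$ skew-symmetric. If the perturbation is small, then $M$ is still a P-matrix, the simple polytope $Q$ is still a cube, and $(*)$ still holds. The linear program of minimising $q^Ty+\beta$ over $Q$ corresponds to the following configuration in $\R^{n+1}$:
\[s_i=(e_i,0),\qquad t_i=(-M_i,b_i),\qquad f=(q,\beta),\qquad g=e_{n+1}.\]
For $x\subseteq[m]$ let $F_x=\{t_i\mid i\in x\}\cup\{s_i\mid i\in[m]\setminus x\}$. These are the facets containing an edge of $Q$ in direction $n$. We claim that the dependent $(n+1)$-sets of the configuration are exactly
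\begin{equation}\label{eq:dependent}
F_x\cup\{f,g\}\qquad\text{with $x\subseteq[m]$ and $|x|$ odd.}
\end{equation}

To see this, start with the columns of $(I\mid-K)$ in $\R^m$, whose dependent $m$-sets are given by Lemma \ref{lem:skew}. Lift them to $\R^n$ with height $-v_j$ for $-K_j$, and add $e_n$. Then add the vectors $(-u,1)$ and $(u-z,-1)$. The linear isomorphism $(y,\eta)\mapsto(y+\eta u,\eta)$ of $\R^m\times\R$ fixes $e_1,\ldots,e_m$ and acts on the other vectors by
\[(-K_j,-v_j)\mapsto-M_j,\qquad e_n\mapsto q,\qquad(-u,1)\mapsto e_n,\qquad(u-z,-1)\mapsto-M_n.\]
So it yields the columns of $(I\mid-M\mid q)$. Finally, lift these to $\R^{n+1}$ with the heights $b_j$ and $\beta$, and add $g$. Each lifting and each addition is covered by Lemma \ref{lem:operations}, and the claim follows.

\medskip
There are $2^{n-2}$ sets in \eqref{eq:dependent}, and no two of them are adjacent. By Lemma \ref{lem:free} every choice of signs for them gives a uniform oriented matroid $\mc M$. Its deletion $\mc M\setminus f$ is that of the real configuration. Therefore the feasible region of $(\mc M,g,f)$ is the cube $Q$. By Example \ref{ex:matrix} the contraction $\mc M/g$ is an extension of a P-matroid by the element $f$. As we saw in Section \ref{sec:pmatroids}, the program and this extension induce the same orientation.

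The sign chosen for $F_x\cup\{f,g\}$ decides the direction of the edge on $F_x$. So distinct choices give distinct orientations. All other edges are directed by the linear function $q$.

It remains to check that these orientations are acyclic. Project a directed cycle along direction $n$. By $(*)$ its edges in the other directions yield a closed directed walk in a facet of $Q$ that is oriented by a linear function. So the cycle has no such edges. But the edges in direction $n$ form a matching and contain no cycle.
\end{proof}

To compare with the realisable case we use the counting argument of \cite{Develin,FGKS}.

\begin{corollary}\label{cor:nonreal}
For every $n\geq14$ some acyclic P-matroid orientation of the $n$-cube is not a P-LCP orientation. The proportion of P-LCP orientations among all P-matroid orientations is at most $2^{-(1-o(1))2^{n-2}}$.
\end{corollary}
\begin{proof}
By Warren \cite{Warren}, any $k\geq\ell$ real polynomials of degree at most $D$ in $\ell$ variables have at most $(4eDk/\ell)^\ell$ sign patterns without zeros. A P-LCP orientation is determined by the signs of the $k=n2^{n-1}$ determinants $\det(F,q)$ from Definition \ref{def:orientation}. These have degree at most $n$ in the $\ell=n^2+n$ entries of $M$ and $q$. So for $n\geq14$ there are fewer than $2^{(n+3)(n^2+n)}$ P-LCP orientations. In this range $(n+3)(n^2+n)<2^{n-2}$, and both claims follow from Theorem \ref{thm:orientations}.
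\end{proof}

\end{document}
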